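\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{Proof}{\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
\def\R{\mathbb R}\def\E{\mathbb E}\def\cM{{\cal M}}\def\cN{{\cal N}}\def\cI{{\cal I}}
\def\e{\varepsilon}\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}

\title{Nonlinear state estimation in polynomial time\\ from an optimal number of measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery, from $m$ linear measurements, of the solution to a coercive PDE that depends affinely on $d$ unknown parameters. Linear reduced models cannot do better than the Kolmogorov width of the solution manifold. Piecewise affine models can, but the number of pieces may be exponential in $d$. We show that both obstructions can be avoided for every such PDE, at any fixed contrast. From $m=O(d)$ random measurements, which is the optimal order, a cutting plane method recovers the state to any accuracy $\e$ with a number of PDE solves that is linear in $d$ and logarithmic in $1/\e$. It needs no initial guess and is stable under noise and model bias. On a discretization space of dimension $N$, $O(d\log N)$ measurements recover all states at once, and the logarithm cannot be removed. When $m<d$, the method attains every worst case rate $m^{-s}$, $s>1/2$, that any stable encoder and decoder can attain. For diffusion equations with merely measurable coefficients, we prove that $O(d\log(1/\e))$ adaptively placed point sensors suffice. We also obtain global recovery guarantees for prescribed sensors, including point values on a grid.
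\end{abstract}

\section{Introduction}

\subsection{Parametrized PDEs and state estimation}

The coefficients of a PDE model are often known only up to a vector of parameters $y$. We consider models of the form
\begin{equation}\label{model}
A(y)u(y)=f(y),\qquad A(y)=A_0+\sum_{j=1}^dy_jA_j,\qquad f(y)=f_0+\sum_{j=1}^dy_jf_j,
\end{equation}
where $y$ ranges in a convex body $Y\subset\R^d$ and $u(y)$ belongs to a real Hilbert space $V$. We identify $V'$ with $V$ by the Riesz lift, so that the $A_j$ are bounded operators on $V$. The problem is assumed to be uniformly coercive. After scaling, this means that
\begin{equation}\label{coer}
\<A(y)v,v\>\ge\|v\|^2,\qquad \|A(y)v\|\le\kappa\|v\|,\qquad v\in V,\ y\in Y.
\end{equation}
The {\it contrast} $\kappa\ge1$ is arbitrary and $A(y)$ need not be symmetric. The main example is
\begin{equation}\label{ellip}
-{\rm div}(a(y)\nabla u)=f,\qquad a(y)=a_0+\sum_{j=1}^dy_j\psi_j,\qquad 1\le a(y)\le\kappa,
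\end{equation}
on a bounded domain $\Omega\subset\R^D$. Here $V$ is $H^1_0(\Omega)$ or a finite element subspace, and $\|v\|=\|\nabla v\|_{L^2}$. We denote by $\cM:=\{u(y):y\in Y\}$ the solution manifold and by $\Delta$ an upper bound for its diameter.

In {\it state estimation}, one observes
$$z=\ell(u)+\eta\in\R^m,$$
where $\ell$ is linear, $\eta$ is noise, and $u$ is an unknown state on or near $\cM$. The task is to approximate $u$. Two resources matter: the number $m$ of measurements and the cost of the reconstruction. We measure the latter by the number of {\it solves}, that is, evaluations of $y\mapsto u(y)$, together with the remaining arithmetic operations. Euclidean norms are denoted by $|\cdot|$, and $c,C$ are positive absolute constants unless stated otherwise.

\subsection{Reduced models and other approaches}

The PBDW method \cite{MPPY,BCDDPW} replaces $\cM$ by a neighbourhood of a linear space. It is fast, but as a linear method it has worst case error at least the Kolmogorov width $d_m(\cM)$. Cohen, Dahmen, Mula and Nichols \cite{CDMN} overcame this barrier. They split $Y$ into $K$ cells, apply PBDW on each, and select one of the $K$ estimates by its PDE residual. Their estimator meets the benchmark
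$$\delta_\sigma:=\sup\{\|v-w\|\,:\,\dist(v,\cM)\le\sigma,\ \dist(w,\cM)\le\sigma,\ \ell(v)=\ell(w)\},$$
but their a priori bound on $K$ is of order $\sigma^{-d}$. They also propose an alternating minimization of the residual. This has no global guarantee and stagnates in some of their tests with $m>d$. We refer to \cite{MS} for a recent account of the subject.

Random measurements are known to preserve low dimensional nonlinear sets \cite{BW,BJPD}, and identifiability from finitely many random measurements has been studied for analytic inverse problems \cite{APSS}. The associated reconstruction is in general a non-convex problem. Convex reformulations exist for certain boundary measurements, without a bound on their number \cite{H1}, and the globally convergent solver of \cite{H2} relies on branch and bound. For \eqref{ellip} with smooth coefficients and positive source, polynomial time estimators with algebraic statistical rates are constructed in \cite{W}. To our knowledge, no method was known that recovers the state for general models \eqref{model}, or for \eqref{ellip} with general $\psi_j$, from $O(d)$ measurements at a cost polynomial in $d$ and $\log(1/\e)$.

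\subsection{Objective and outline}

Our objective is to provide such a method. It rests on the fact that the residual of a trial state, taken at the true parameter, makes an acute angle with its error. Since the residual is affine in the parameter, any measurement map that preserves this acute angle turns one solve into a half-space containing the true parameter.

In \S2 we use these half-spaces in a cutting plane method. Where \cite{CDMN} must keep both halves of a split cell, we discard one of them.

In \S3 we treat prescribed measurements. We give a sharp angle criterion for global recovery. We then show that $O(d\log^Dd)$ point values on a regular grid suffice for a diffusion problem with band-limited coefficients.

In \S4 we prove our main result, Theorem \ref{main}. For every model \eqref{model}--\eqref{coer},
$$m\ge C\kappa^2d\ln(2\kappa)$$
Gaussian measurements allow stable recovery of a given state to any accuracy $\e$, with $O(d\ln(\kappa N\Delta/\e))$ solves on a discretization space of dimension $N$. With $m\ge C\kappa^2d\ln(2N)$, this holds uniformly over $\cM$. For arbitrary $m$, Theorem \ref{entropy} bounds the worst case error by the entropy numbers of $\cM$, independently of $d$.

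In \S5 we turn to local sensors for \eqref{ellip}. With no regularity assumption on $\Omega$, $f$ or the $\psi_j$, we place $m$ sensors sequentially so that the mean square error decays like $\exp(-cm/(\kappa^6d))$.

In \S6 we show that the measurement counts of Theorem \ref{main} are sharp, and that linear and piecewise affine models can be exponentially less efficient.

Several ingredients come from elsewhere. When $u$ is fully observed, the sign property behind Lemma \ref{chord} is classical in coefficient identification, see for instance \cite{HS}. It is a Minty condition. The use of the ellipsoid method under such a condition, through strict separation, appears in \cite{AFSZ}, and variational inequalities replace non-convex least squares in \cite{JN}. The sampling density on tangent spaces in \S5 is that of \cite{CM,GNT}. We do not treat non-coercive problems, we do not claim polynomial cost for arbitrary sensors, and we have not optimized the powers of $\kappa$.

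\section{Recovery by cutting the parameter domain}

\subsection{Chords and residuals}

We call {\it chords} the elements of $\cM-\cM$. For $y\in Y$, define
$$L_yh:=\sum_{j=1}^dh_j(A_ju(y)-f_j),\quad h\in\R^d,\qquad T_y:=L_y(\R^d).$$
The space $T_y$ has dimension at most $d$. It is the image under $A(y)$ of the range of the derivative of the solution map at $y$. Because the model is affine, it also describes all chords issued from $u(y)$.

\begin{lemma}\label{chord}
For all $y,\bar y,y'\in Y$, one has
\begin{equation}\label{id}
A(\bar y)\big(u(\bar y)-u(y)\big)=f(\bar y)-A(\bar y)u(y)=L_y(y-\bar y),
\end{equation}
and $\|L_y(y'-\bar y)\|\le2\kappa\Delta$.
\end{lemma}

\begin{Proof}
The first equality is the equation at $\bar y$. The second follows by subtracting $f(y)-A(y)u(y)=0$. Finally $L_y(y'-\bar y)=L_y(y-\bar y)-L_y(y-y')$, and each term has norm at most $\kappa\Delta$ by \eqref{id}.
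\end{Proof}

We ask the measurements to retain the coercivity \eqref{coer} on chords only. The map $\ell$ needs only to be defined on the span of $\cM$ and of the spaces $T_y$.

\begin{definition}
Let $0<\alpha\le1$ and $\sigma\ge0$. The map $\ell$ is {\em $(\alpha,\sigma)$-compatible at $\bar y\in Y$} if every $e\in u(\bar y)-\cM$ satisfies
\begin{equation}\label{C1}
|\ell(e)|\le2\max\{\|e\|,\sigma\},
\end{equation}
and, whenever $\|e\|>\sigma$,
\begin{equation}\label{C2}
|\ell(A(\bar y)e)|\le2\kappa\|e\|,\qquad \ell(A(\bar y)e)\cdot\ell(e)\ge\alpha\|e\|^2.
\end{equation}
\end{definition}

We also fix $\Lambda\ge1$ such that $|\ell(t)|\le\Lambda\|t\|$ for all $t\in T_y$ and $y\in Y$. Only its logarithm will matter.

\subsection{The estimator and its recovery bound}

Given the data $z$, set $Y_0:=Y$. For $k=0,\dots,n-1$, let $y^k$ be the center of gravity of $Y_k$, compute
$$u^k:=u(y^k),\qquad r^k:=z-\ell(u^k),$$
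and define
\begin{equation}\label{cut}
Y_{k+1}:=\big\{y\in Y_k\,:\,\ell\big(f(y)-A(y)u^k\big)\cdot r^k\ge0\big\}.
\end{equation}
The estimator is the trial state that best fits the data:
\begin{equation}\label{est}
k^*\in\argmin_{0\le k<n}|r^k|,\qquad u^*:=u^{k^*},\qquad y^*:=y^{k^*}.
\end{equation}

\begin{theorem}\label{cutthm}
Let $\ell$ be $(\alpha,\sigma)$-compatible at $\bar y$, and let $z=\ell(u(\bar y))+\zeta$. If $0<\e\le\Delta$ and
\begin{equation}\label{steps}
n\ge3d\,\ln\frac{12\kappa\Lambda\Delta}{\alpha\e},
\end{equation}
then
$$\|u(\bar y)-u^*\|\le\frac{5\kappa}\alpha\,\rho,\qquad\rho:=\max\Big\{\sigma,\ \e,\ \frac{4\kappa}\alpha|\zeta|\Big\}.$$
\end{theorem}

\begin{Proof}
Put $e^k:=u(\bar y)-u^k$, so that $r^k=\ell(e^k)+\zeta$. We first show that $\|e^k\|\le\rho$ for some $k<n$. Assume the contrary. By \eqref{id}, the affine function in \eqref{cut} is
$$\phi_k(y)=\ell\big(L_{y^k}(y^k-y)\big)\cdot r^k.$$
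It vanishes at $y^k$. By \eqref{id} and \eqref{C2},
$$\phi_k(\bar y)=\ell(A(\bar y)e^k)\cdot(\ell(e^k)+\zeta)\ge\alpha\|e^k\|^2-2\kappa\|e^k\||\zeta|\ge\frac\alpha2\|e^k\|^2>0.$$
Thus \eqref{cut} is a cut by a hyperplane through the center of gravity. Gr\"unbaum's inequality \cite{G} states that each side of such a hyperplane carries at least the fraction $\exp(-1)$ of the volume. Hence ${\rm vol}(Y_n)\le\exp(-0.45\,n)\,{\rm vol}(Y)$.

On the other hand, let $s:=\alpha\e/(12\kappa\Lambda\Delta)<1$. Since $|r^k|\le3\|e^k\|$, Lemma \ref{chord} gives, for any $y'\in Y$,
$$\phi_k\big(\bar y+s(y'-\bar y)\big)\ge\frac\alpha2\|e^k\|^2-6s\kappa\Lambda\Delta\|e^k\|=\frac\alpha2\|e^k\|\big(\|e^k\|-\e\big)\ge0.$$
The set $\bar y+s(Y-\bar y)\subset Y$ therefore survives all cuts, and ${\rm vol}(Y_n)\ge s^d\,{\rm vol}(Y)$. This contradicts $n\ge3d\ln(1/s)$.

For an index $k$ with $\|e^k\|\le\rho$, \eqref{C1} gives $|r^k|\le2\rho+|\zeta|$. It follows that $|\ell(e^{k^*})|\le2\rho+2|\zeta|\le5\rho/2$. Either $\|e^{k^*}\|\le\sigma\le\rho$, or \eqref{C2} applies and yields $\alpha\|e^{k^*}\|\le2\kappa|\ell(e^{k^*})|\le5\kappa\rho$.
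\end{Proof}

The algorithm uses neither $\sigma$ nor the noise level. Model bias is included by taking $\zeta=\ell(u-u(\bar y))+\eta$.

\begin{remark}
The map $y\mapsto u(y)$ need not be injective. By \eqref{id},
$$\|u(y)-u(\bar y)\|\le\|L_{\bar y}(y-\bar y)\|\le\kappa\|u(y)-u(\bar y)\|,\qquad y\in Y.$$
Thus the theorem also bounds the parameter error $y^*-\bar y$, in the seminorm $\|L_{\bar y}\cdot\|$. This seminorm vanishes on $y-\bar y$ exactly when $y$ and $\bar y$ produce the same state.
\end{remark}

\subsection{Computational issues}

Each step requires one solve and the $d$ numbers $\ell(A_ju^k-f_j)\cdot r^k$. Centers of gravity are expensive to compute, but the ellipsoid method \cite{GLS} avoids them. Start from an ellipsoid $E_0\supset Y$. If the center of $E_k$ lies outside $Y$, cut through it by a hyperplane that leaves $Y$ on one side. Otherwise use it as $y^k$ in \eqref{cut}, and stop if $\phi_k\equiv0$. The smallest ellipsoid $E_{k+1}$ containing the retained half is obtained in $O(d^2)$ operations, and
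$${\rm vol}(E_{k+1})\le\exp\big(-1/(2d+2)\big)\,{\rm vol}(E_k).$$
As long as all errors exceed $\rho$, the set $\bar y+s(Y-\bar y)$ survives both kinds of cuts. Theorem \ref{cutthm} therefore holds with the same proof once
$$n>2(d+1)\Big(d\ln\frac1s+\ln\frac{{\rm vol}(E_0)}{{\rm vol}(Y)}\Big).$$
When $Y$ is a box, one can choose $E_0$ so that the last logarithm is at most $\frac d2\ln d$. In all applications of Theorem \ref{cutthm} below, one may thus use this deterministic polynomial time algorithm, at the price of an extra factor of order $d\ln(2d)$ in the number of solves.

\section{Prescribed measurements}

\subsection{Two criteria for global recovery}

We first adopt the setting of \cite{CDMN}. A space $W\subset V$ of dimension $m$ is given and $\ell=P_W$, where $W$ is identified isometrically with $\R^m$. Then $\Lambda=1$, and only the last inequality in \eqref{C2} has to be checked. If $u(\bar y)$ is closest to $u$ in $\cM$, then $|\zeta|\le\dist(u,\cM)+|\eta|$.

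Recall the stability constant $\mu(T,W):=\max_{t\in T\setminus\{0\}}\|t\|/\|P_Wt\|$ of a linear space $T$, with $\mu(\{0\},W):=1$. Set
$$\mu_*:=\sup_{y\in Y}\mu(T_y,W),\qquad\gamma:=\inf_{y\in Y,\,v\ne0}\frac{\<A(y)v,v\>}{\|A(y)v\|\|v\|}\ge\frac1\kappa.$$

\begin{theorem}\label{angle}
If $\alpha:=\gamma-(1-\mu_*^{-2})^{1/2}>0$, then $P_W$ is $(\alpha,0)$-compatible at every $\bar y\in Y$. For symmetric $A(y)$, this is the case as soon as
\begin{equation}\label{thr}
\mu_*<\frac{\kappa+1}{\kappa-1}.
\end{equation}
\end{theorem}

\begin{Proof}
Let $e=u(\bar y)-u(y)$. By \eqref{id}, $t:=A(\bar y)e$ belongs to $T_y$, and so
$$\<P_Wt,P_We\>=\<t,e\>-\<P_{W^\perp}t,e\>\ge\alpha\|t\|\|e\|\ge\alpha\|e\|^2.$$
For symmetric $A=A(y)$, the inequality $(A-I)(\kappa I-A)\ge0$ gives
$$(1+\kappa)\<Av,v\>\ge\|Av\|^2+\kappa\|v\|^2\ge2\sqrt\kappa\,\|Av\|\|v\|.$$
Hence $1-\gamma^2\le(\kappa-1)^2/(\kappa+1)^2$, and \eqref{thr} implies $\alpha>0$.
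\end{Proof}

The threshold \eqref{thr} is sharp. Take $V=\R^2$, $A={\rm diag}(1,\kappa)$, $v=(\sqrt\kappa,1)$, $f(y)=yAv$ and $W=v^\perp$. Then equality holds in \eqref{thr} and $P_W$ vanishes on $\cM$.

The oracle bound of \cite[\S3.3]{CDMN} assumes that $\delta_0=0$ and that $\mu(\cM,W):=\frac12\sup_{\sigma>0}\delta_\sigma/\sigma$ is finite. This constant is at least $1$. Under the same assumption, we need a number of cells that does not depend on the accuracy.

\begin{theorem}
Assume that $\delta_0=0$ and $\mu:=\mu(\cM,W)<\infty$. Let $Y$ be the union of $K$ convex bodies, on each of which $\|A(y)-A(y')\|\le1/(4\mu)$. Then, for any $u\in V$ and $0<\e\le\Delta$, at most $CKd\ln(2\mu\Delta/\e)$ solves produce an estimate such that
$$\|u-u^*\|\le C\mu^5\big(\e+\dist(u,\cM)+|\eta|\big).$$
\end{theorem}

\begin{Proof}
Let $e=v-w$ with $v,w\in\cM$. The elements $v-\frac12P_We$ and $w+\frac12P_We$ have the same measurements, and are within $\sigma=\frac12\|P_We\|$ of $\cM$. Thus $\|P_{W^\perp}e\|\le\delta_\sigma\le\mu\|P_We\|$, and
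\begin{equation}\label{bilip}
\|e\|\le2\mu\|P_We\|.
\end{equation}
On each cell, multiply \eqref{model} by $\frac43A(y')^{-1}$, where $y'$ is a fixed point of the cell. The new operators are $\tilde A=\frac43(I+B)$ with $\|B\|\le1/(4\mu)$. They satisfy \eqref{coer} with $\kappa=5/3$, and
$$\<P_W\tilde Ae,P_We\>\ge\frac43\|P_We\|\Big(\|P_We\|-\frac{\|e\|}{4\mu}\Big)\ge\frac{\|e\|^2}{6\mu^2}.$$
Run the algorithm on each cell and keep the output that best fits the data. Let $u(\bar y)$ be closest to $u$ in $\cM$. By Theorem \ref{cutthm}, a cell containing $\bar y$ returns a state within $C\mu^4(\e+|\zeta|)$ of $u(\bar y)$. The smallest misfit obeys a bound of the same form, and \eqref{bilip} concludes.
\end{Proof}

If $Y=[-1,1]^d$ and the $\|A_j\|$ are dominated by a fixed summable sequence, only a bounded number of coordinates have to be split. For given $\mu$, the number $K$ is then also independent of $d$.

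\subsection{Point values on a grid}

Consider \eqref{ellip} on $\Omega=(0,\pi)^D$, with $V=H^1_0(\Omega)$, $f=\prod_i\sin x_i$ and $\kappa>1$. Let $a(y)$ range over all cosine polynomials
$$a(y)=\sum_{k\in\{0,\dots,p\}^D}y_k\prod_i\cos(k_ix_i)\qquad\hbox{such that}\qquad1\le a(y)\le\kappa,$$
where $p\ge1$, so that $d=(p+1)^D$. We measure $u$ at the $m=(q-1)^D$ points $\pi j/q$, $j\in\{1,\dots,q-1\}^D$. This amounts to observing its interpolant $I_qu$ by sine polynomials of degree less than $q$ in each variable. We take $\ell=I_q$, with the norm of $V$ on its range.

\begin{theorem}
There is a constant $C_0=C_0(D,\kappa)$ such that, for $q\ge C_0\,p\ln(2p)$, the map $I_q$ is $(\frac12,0)$-compatible at every $\bar y\in Y$, with $\Lambda=2$. Thus $O(d\ln^Dd)$ grid values allow every state of $\cM$ to be recovered to accuracy $\e$ with $O(d\ln(1/\e))$ solves.
\end{theorem}

\begin{Proof}
Constants in this proof depend on $D$ and $\kappa$. Fix $y,\bar y\in Y$ and $h\ne0$. Write $a=a(y)$, $u=u(y)$, $t=L_yh$ and $e=A(\bar y)^{-1}t$. By \eqref{id}, all nonzero chords at $\bar y$ have this form. We have $\<t,v\>=\int\psi\nabla u\cdot\nabla v$, where $\psi$ is the cosine polynomial with coefficients $h$. By homogeneity, assume $\|\psi\|_{L^\infty}=1$.

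We first bound $\|t\|$ from below, using the test function of \cite{BCDPW}. Let $b=\psi/a$. Bernstein's inequality gives $\|\nabla b\|_{L^\infty}\le Cp$, so $\|bu\|\le Cp$. Testing \eqref{ellip} with $b^2u$ and using $u\ge0$, we find
$$2\<t,bu\>=\int_\Omega b^2\big(a|\nabla u|^2+fu\big)\ge c\int_Q|\nabla u|^2,$$
where $Q\subset\Omega$ is a cube of side $c/p$ on which $|\psi|\ge1/2$. On the concentric cube of half the size, $f\ge cp^{-D}$. Testing \eqref{ellip} with a cut-off between the two cubes gives $cp^{-2D}\le Cp^{1-D/2}\|\nabla u\|_{L^2(Q)}$. Therefore
\begin{equation}\label{low}
\|e\|\ge\|t\|/\kappa\ge cp^{-3D-3}.
\end{equation}

Next, extend $u,t,e$ to the torus by odd reflection in each variable. They have zero mean and solve the periodic versions of their equations. Let $\xi\in\mathbb C^D$ with $|{\rm Im}\,\xi|_1\le c/p$. Taylor's formula and Bernstein's inequality give
$$|a(x+\xi)-a(x+{\rm Re}\,\xi)|\le\kappa\big(\exp(p|{\rm Im}\,\xi|_1)-1\big)\le1/2,$$
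and likewise for $a(\bar y)$ and $\psi$. By the Lax--Milgram theorem, the three periodic problems with data shifted by $\xi$ have zero mean solutions that are holomorphic in $\xi$ and bounded in $H^1$ by $C$. For real $\xi$ these are the translates of $v=u,t,e$, so their Fourier coefficients equal $\hat v(k)\exp(ik\cdot\xi)$ throughout the strip. Hence $|\hat v(k)|\le C\exp(-c|k|_\infty/p)$.

The operator $I_q$ preserves the sine modes with $|k|_\infty<q$. It maps any other mode to zero or, up to sign, to a lower mode. For $v=t$ and $v=e$ we thus get, by \eqref{low} and for $C_0$ large enough,
$$\|v-I_qv\|\le C\sum_{|k|_\infty\ge q}|k|\exp(-c|k|_\infty/p)\le Cp^{D+1}\exp\Big(-\frac{cq}{2p}\Big)\le\frac{\|e\|}{6\kappa}.$$
Since $\|e\|\le\|t\|\le\kappa\|e\|$, this gives $\|I_qt\|\le2\|t\|$, $\|I_qe\|\le2\|e\|$, and
$$\<I_qt,I_qe\>\ge\Big(1-\frac16-\frac16-\frac1{36}\Big)\|e\|^2\ge\frac12\|e\|^2.$$
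\end{Proof}

Note that \eqref{low} also gives $\|a(y^*)-a(\bar y)\|_{L^\infty}\le C(D,\kappa)\,p^{3D+3}\|u^*-u(\bar y)\|$.

\section{Random measurements}

We return to the general model \eqref{model}--\eqref{coer}. Given a subspace $V_N\subset V$ of dimension $N$, the {\it Gaussian measurements on $V_N$} are
$$\ell_i(v):=m^{-1/2}\<g_i,v\>,\qquad i=1,\dots,m,$$
where the $g_i$ are independent standard Gaussian vectors of $V_N$. With probability at least $1-\exp(-m/2)$ one has $\|\ell\|\le2+\sqrt{N/m}$, see \cite[\S7.3]{V}. We work on this event and take $\Lambda=3\sqrt N$.

For a set $S$ with covering numbers $\cN(S,\delta)$, let $\cI(S):=\int_0^\infty\sqrt{\ln\cN(S,\delta)}\,d\delta$. We use the matrix deviation inequality \cite{LMPV}, combined with Dudley's bound \cite[\S8.1]{V}. It states that if $S\subset V_N$ lies in the ball of radius $2$ and $\tau\ge1$, then
\begin{equation}\label{dev}
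\sup_{v\in S}\big||\ell(v)|-\|v\|\big|\le C\,\frac{\cI(S)+\tau}{\sqrt m}
\end{equation}
with probability at least $1-2\exp(-\tau^2)$.

\begin{lemma}\label{gauss}
Let $\Sigma$ be a set of pairs of vectors in the unit ball of $V_N$, and let $m\ge C\kappa^2(1+\cI(\Sigma)^2)$. With probability at least $1-2\exp(-cm/\kappa^2)$, all $(v,w)\in\Sigma$ satisfy
$$|\ell(v)|\le2,\qquad|\ell(w)|\le2,\qquad|\ell(v)\cdot\ell(w)-\<v,w\>|\le\frac1{2\kappa}.$$
\end{lemma}

\begin{Proof}
Apply \eqref{dev} to $S=\{v\pm w:(v,w)\in\Sigma\}$ with $\tau=\sqrt{cm}/\kappa$, so that its right side is at most $\delta=1/(5\kappa)$. Then $|\ell(v)|$ and $|\ell(w)|$ are at most $\frac12(\|v+w\|+\|v-w\|)+\delta\le2$. Squared norms on $S$ are preserved up to $5\delta$, and polarization gives the last bound.
\end{Proof}

We apply the lemma to the pairs
\begin{equation}\label{pairs}
(v,w)=\frac{\big(e,\ \kappa^{-1}A(\bar y)e\big)}{\max\{\|e\|,\sigma\}},\qquad e\in u(\bar y)-\cM,\quad e\ne0.
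\end{equation}
They satisfy $\<v,w\>\ge1/\kappa$ when $\|e\|>\sigma$. If $V=V_N$, the conclusion of the lemma for these pairs therefore implies $(\frac12,\sigma)$-compatibility at $\bar y$.

\subsection{Recovery to arbitrary accuracy}

Here $V=V_N$ is a discretization space, and the discretization error is viewed as model bias, as in \cite{CDMN}. The measurements then do not depend on the operators $A_j$, on the $f_j$ or on $Y$. Since $\cM$ may be singular, embedding theorems such as \cite{BW}, which involve its reach, do not apply. We use \eqref{id} instead.

\begin{theorem}\label{main}
Let $\dim V=N$, let $\ell$ be Gaussian, and let $u^*$ be given by \eqref{est} with $z=\ell(u)+\eta$ and
$$n=\big\lceil3d\ln(72\kappa\sqrt N\Delta/\e)\big\rceil.$$
Consider the bound
\begin{equation}\label{mainb}
\|u-u^*\|\le10\kappa\e+C\kappa^2\big(\dist(u,\cM)+|\eta|\big)\qquad\hbox{for all }\eta\in\R^m,\ 0<\e\le\Delta.
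\end{equation}
\begin{itemize}
\item[(i)] If $m\ge C\kappa^2d\ln(2\kappa)$, then for each $u\in V$, \eqref{mainb} holds with probability at least $1-3\exp(-cm/\kappa^2)$.
\item[(ii)] If $m\ge C\kappa^2d\ln(2N)$, then with the same probability \eqref{mainb} holds for all $u\in\cM$ simultaneously. In particular $\delta_0=0$.
\end{itemize}
\end{theorem}

\begin{Proof}
(i) Let $u(\bar y)$ be closest to $u$ in $\cM$, and let $\Sigma$ consist of the pairs \eqref{pairs} with $\sigma=0$. Exchanging $y$ and $\bar y$ in \eqref{id}, we see that every normalized chord at $\bar y$ has the form
$$v=A(y)^{-1}t,\qquad y\in Y,\quad t\in T_{\bar y},\quad\|t\|\le\kappa.$$
The space $T_{\bar y}$ is fixed and has dimension at most $d$. The operators $A(y)$ lie in the ball of radius $\kappa$ of a normed space of dimension at most $d+1$. Since $\|A(y)^{-1}\|\le1$,
$$\|A(y)^{-1}t-A(y')^{-1}t'\|\le\|t-t'\|+\kappa\|A(y)-A(y')\|.$$
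The volumetric bound on covering numbers gives $\cN(\Sigma,\delta)\le(C\kappa^2/\delta)^{2d+1}$ for $\delta\le1$, whence $\cI(\Sigma)^2\le Cd\ln(2\kappa)$. If $u\notin\cM$, we add to $\Sigma$ the pair $((u-u(\bar y))/\|u-u(\bar y)\|,0)$. Lemma \ref{gauss} shows that $\ell$ is $(\frac12,0)$-compatible at $\bar y$ and that $|\zeta|\le2\dist(u,\cM)+|\eta|$. Theorem \ref{cutthm} gives \eqref{mainb}.

(ii) Now let $\Sigma$ consist of the pairs \eqref{pairs} for all $\bar y\in Y$, again with $\sigma=0$. Fix an orthonormal basis of $V$. By Cramer's rule, the coordinates $P_1,\dots,P_N$ of
$$P(y,\bar y):=\det A(y)\,\det A(\bar y)\,\big(u(\bar y)-u(y)\big)$$
are polynomials of degree at most $2N$ in $2d$ variables. The determinants are positive by \eqref{coer}, so $P$ has the direction of the chord. For $\delta\le1$ and $H=\lceil\sqrt N/\delta\rceil$, consider the $\nu=N^2(2H+1)$ polynomials
$$P_i-\frac kHP_j,\qquad1\le i,j\le N,\quad-H\le k\le H.$$
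Suppose that they take the same signs, in $\{-,0,+\}$, for two nonzero chords. Then the two vectors $P$ have a common coordinate $j$ of largest modulus, with the same sign, and their ratios $P_i/P_j$ differ by at most $1/H$. The two vectors $P/|P_j|$ have norm at least $1$ and are at distance at most $\delta$. So the normalized chords are at distance at most $\delta$.

The Warren--Pollack--Roy bound \cite[Theorem 6.2.1]{M} states that $\nu$ polynomials of degree at most $p$ in $l\le\nu$ variables have at most $(50p\nu/l)^l$ sign patterns. Repeating polynomials if $\nu<2d$, we obtain at most $(100N\nu)^{2d}$ patterns. Covering also the operators $\kappa^{-1}A(\bar y)$, we find $\cN(\Sigma,\delta)\le(CN^4/\delta)^{3d+1}$, and so $\cI(\Sigma)^2\le Cd\ln(2N)$. Lemma \ref{gauss} gives $(\frac12,0)$-compatibility at every $\bar y$, and Theorem \ref{cutthm} concludes.
\end{Proof}

\subsection{Dimension independent rates}

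When $m<d$, exact recovery is in general impossible and one asks for the best rate in $m$. Let $\e_j(\cM)$ be the smallest radius for which $2^j$ closed balls centered in $\cM$ cover $\cM$, and set
$$\sigma_k:=\sqrt{\frac2k}\,\sum_{j\ge k}\frac{\e_j(\cM)}{\sqrt j}\ \ge\ \e_{2k}(\cM),\qquad k\ge1.$$
We exclude the trivial case where $\cM$ is a point, so that $\sigma_k>0$. The space $V$ may now be infinite dimensional. We take for $V_N$ any subspace that approximates the compact set
$$\{e,\ \kappa^{-1}A(y)e\ :\ e\in\cM-\cM,\ y\in Y\}$$
to accuracy $\sigma_k/(2\sqrt\kappa)$.

\begin{theorem}\label{entropy}
Let $\ell$ be Gaussian on $V_N$, with $m\ge C\kappa^2k$. With probability at least $1-3\exp(-cm/\kappa^2)$, the estimator \eqref{est} with $n=\lceil3d\ln(144\kappa\sqrt N\Delta/\e)\rceil$ satisfies
$$\sup_{u\in\cM}\|u-u^*\|\le C\kappa^2\big(\sigma_k+\e+|\eta|\big)\qquad\hbox{for all }\eta\in\R^m,\ 0<\e\le\Delta.$$
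\end{theorem}

\begin{Proof}
Let $\sigma=\sigma_k$ and fix $\bar y$. The map $e\mapsto e/\max\{\|e\|,\sigma\}$ is $\sigma^{-1}$-Lipschitz with values in the unit ball. The set $\Sigma$ of the projections onto $V_N$ of the pairs \eqref{pairs} thus satisfies
$$\cI(\Sigma)\le C\sum_{j\ge0}\frac{\min\{1,\e_j(\cM)/\sigma\}}{\sqrt{j+1}}\le C\sqrt k.$$
The projection does not change $\ell(v)$ and $\ell(w)$, and it changes $\<v,w\>$ by at most $1/(4\kappa)$. By Lemma \ref{gauss}, $\ell$ is $(\frac14,\sigma)$-compatible at $\bar y$, except with probability at most $2\exp(-cm/\kappa^2)$.

By a union bound, after adjusting the constants, this holds simultaneously at $2^{2k}$ parameters whose states form a $\sigma$-net of $\cM$. Given $u\in\cM$, pick $\bar y$ among them with $\|u-u(\bar y)\|\le\sigma$. By \eqref{C1}, $|\zeta|\le2\sigma+|\eta|$, and Theorem \ref{cutthm} concludes.
\end{Proof}

If $\e_j(\cM)\le Bj^{-s}$ for $j\ge1$ and some $s>1/2$, we obtain for noiseless data and $\e$ small enough
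$$\sup_{u\in\cM}\|u-u^*\|\le C(s,\kappa)\,B\,m^{-s},$$
whatever the value of $d$. Conversely, suppose that some encoders $\cM\to\R^m$ and decoders $\R^m\to V$, with uniformly bounded Lipschitz constants, have worst case error at most $B(m+1)^{-s}$ for all $m\ge0$. The Carl inequality of \cite{CDPW} then gives $\e_j(\cM)\le C'Bj^{-s}$, where $C'$ depends only on $s$ and the Lipschitz bound. Our estimator therefore achieves every rate $s>1/2$ that a stable method can achieve, even one with nonlinear measurements and unlimited computing power.

\begin{remark}
The result extends to $Y=[-1,1]^{\mathbb N}$ when $\sum_j(\|A_j\|+\|f_j\|)<\infty$. Choose $d$ such that setting $y_j=0$ for $j>d$ changes the states by at most $\sigma_k$, and run the algorithm on the first $d$ coordinates. In the proof, truncate the parameters of the net, which becomes a $2\sigma$-net, and keep the full manifold in \eqref{pairs}.
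\end{remark}

\section{Local measurements for rough coefficients}

\subsection{Sensors and probes}

Gaussian measurements are not local. We now consider \eqref{ellip} with arbitrary linearly independent $\psi_j\in L^\infty(\Omega)$, a fixed $f\in H^{-1}(\Omega)$, and any closed subspace $V\subset H^1_0(\Omega)$. A {\it reading} at $x\in\Omega$ returns an approximation $Z\in\R^D$ to the gradient of the state at $x$. For $\mathbb P_1$ finite elements, this gradient is determined by $D+1$ nodal values. Each location may depend on the earlier readings. It will be drawn from a density, so that gradients need only be defined almost everywhere.

We assume that, for some $\bar u=u(\bar y)\in\cM$ and some function $b\ge0$,
\begin{equation}\label{noise}
\E\big(|Z-\nabla\bar u(x)|^2\ \big|\ x,\ \hbox{past}\big)\le b(x)^2,\qquad\beta:=\|b\|_{L^2}<\infty.
\end{equation}
This covers random noise, difference quotients and model bias. For instance, exact readings of any $u\in H^1_0(\Omega)$ give $\beta=\dist(u,\cM)$.

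Let $T\subset V$ have an orthonormal basis $\varphi_1,\dots,\varphi_l$ with $l\le d$, and let $v\in V$ be known. A {\it probe of $T$ at $v$} draws $x$ from the density $\pi=l^{-1}\sum_i|\nabla\varphi_i|^2$, takes a reading $Z$ at $x$, and returns
$$\xi:=\pi(x)^{-1}\sum_{i=1}^l\big(\nabla\varphi_i(x)\cdot(Z-\nabla v(x))\big)\varphi_i.$$
If $T=\{0\}$ we set $\xi=0$. For $t\in T$ one has $\<\E\xi,t\>=\int\nabla t\cdot(\E(Z|x)-\nabla v)$. Moreover $\|\xi\|^2\le l\,\pi(x)^{-1}|Z-\nabla v(x)|^2$. With $e=\bar u-v$, it follows that, conditionally on the past,
\begin{equation}\label{probe}
\|\E\xi-P_Te\|\le\beta,\qquad\E\|\xi\|^2\le d\,(\|e\|+\beta)^2.
\end{equation}

By \eqref{probe}, an average of order $d$ probes would give one cut of the type \eqref{cut}, which leads to a total of order $d^2\ln(1/\e)$ readings. To obtain a count that is linear in $d$, we use only two readings per solve. We do so in a stochastic gradient iteration whose metric is adapted to the current size of the error.

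\subsection{The algorithm and its convergence}

Write $\psi_h=\sum_jh_j\psi_j$. By John's theorem, we may fix in advance a Euclidean norm $|\cdot|_E$ on $\R^d$ such that
$$|h|_E\le\|\psi_h\|_{L^\infty}\le2\sqrt d\,|h|_E.$$
Let $J:=\lceil4000\kappa^6d\rceil$ and $\tau:=1/(10\kappa^2d)$. A {\it stage} starts from some $y^0\in Y$, with $u^0=u(y^0)$, $L=L_{y^0}$ and $T=T_{y^0}$. It proceeds as follows.

\begin{itemize}
\item[(a)] Let $\bar\xi$ be the average of $J$ probes of $T$ at $u^0$, and set $\rho:=2\kappa\|\bar\xi\|$. If $\rho=0$, return $y^+=y^0$. Otherwise define
$$Y':=\{y\in Y:\|L(y-y^0)\|\le\kappa\rho\},\qquad|h|_\rho^2:=\|Lh\|^2+\rho^2|h|_E^2.$$
\item[(b)] For $k=0,\dots,J-1$, compute $u^k=u(y^k)$ and $w^k=u^k-u^0$. Take a probe $\xi^k$ of $T$ at $u^k$, and a reading $Z^k$ at a point $x^k$ drawn from the density $|\nabla w^k|^2/\|w^k\|^2$. Set
$$\theta_k:=\|w^k\|^2\,\frac{\nabla w^k(x^k)\cdot(Z^k-\nabla u^k(x^k))}{|\nabla w^k(x^k)|^2},\qquad g_k(h):=\<Lh,\xi^k\>+\theta_k\psi_h(x^k),$$
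omitting the last term if $w^k=0$. Then update
$$y^{k+1}:=\argmin_{y\in Y'}\Big\{\tau g_k(y)+\frac12|y-y^k|_\rho^2\Big\}.$$
\item[(c)] Return $y^+=y^k$, for an index $k$ drawn uniformly from $\{0,\dots,J-1\}$.
\end{itemize}

A stage uses at most $3J$ readings, $J$ solves, $d$ Riesz lifts, and $J$ projections onto a convex subset of $\R^d$. It does not use $\beta$.

\begin{theorem}\label{local}
Start from any point of $Y$ and run $S$ successive stages, which use $m\le C\kappa^6dS$ readings. Under \eqref{noise}, the final output $y^*$ satisfies
$$\E\|\bar u-u(y^*)\|^2\le2^{-S}\Delta^2+C\kappa^6\beta^2.$$
\end{theorem}

\begin{Proof}
Consider one stage, conditionally on the preceding ones. Put $e^k=\bar u-u^k$ and $\lambda=\|e^0\|$. It suffices to prove
\begin{equation}\label{contr}
\E\|\bar u-u(y^+)\|^2\le\tfrac12\lambda^2+C\kappa^6\beta^2.
\end{equation}

We first show that $\rho$ has the right size. By \eqref{probe}, $\bar\xi=P_Te^0+B+M$, where $\|B\|\le\beta$ and $M$ is an average of martingale differences with $\E\|M\|^2\le(d/J)(\lambda+\beta)^2$. In particular,
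\begin{equation}\label{rho1}
(\E\rho^2)^{1/2}\le4\kappa(\lambda+\beta).
\end{equation}
By \eqref{id}, $A(\bar y)e^0\in T$. Hence $\lambda^2\le\<A(\bar y)e^0,P_Te^0\>$ and $\|P_Te^0\|\ge\lambda/\kappa$. If $\lambda>4\kappa\beta$, the event $\rho<\lambda$ thus forces $\|M\|>\lambda/(4\kappa)$, which has probability at most $64\kappa^2d/J$. In all cases,
\begin{equation}\label{rho2}
\lambda^2\,{\rm Prob}(\rho<\lambda)\le16\kappa^2\beta^2+64\kappa^2(d/J)\lambda^2.
\end{equation}
By \eqref{id} again, $\|u(y)-u^0\|\le\|L(y-y^0)\|\le\kappa\rho$ for $y\in Y'$. So $\|w^k\|\le\kappa\rho$, and on the event $\rho<\lambda$ the output has error at most $2\kappa\lambda$.

We next condition on step (a) and assume $\rho\ge\lambda$. We may assume $\rho>0$, since otherwise the error is zero. Then $\|L(\bar y-y^0)\|=\|A(\bar y)e^0\|\le\kappa\rho$, so $\bar y\in Y'$. Since $\|\psi_h\|_{L^\infty}\le\kappa$ for $h\in Y-Y$, we also have $|\bar y-y^0|_\rho^2\le2\kappa^2\rho^2$. For $h=y^k-\bar y$, \eqref{id} gives
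$$\<Lh,e^k\>+\int_\Omega\psi_h\nabla w^k\cdot\nabla e^k=\<L_{y^k}h,e^k\>=\<A(\bar y)e^k,e^k\>\ge\|e^k\|^2.$$
Let $\E_k$ denote the expectation given everything before iteration $k$. The two terms of $g_k(h)$ estimate the two terms on the left. Their biases are at most $\beta\|Lh\|\le2\kappa\rho\beta$ and $\beta\|\psi_h\|_{L^\infty}\|w^k\|\le\kappa^2\rho\beta$, respectively. Hence
$$\E_k\,g_k(y^k-\bar y)\ge\|e^k\|^2-3\kappa^2\rho\beta.$$
The norm of $g_k$ dual to $|\cdot|_\rho$ satisfies $|g_k|_*^2\le\|\xi^k\|^2+4d\theta_k^2/\rho^2$ almost surely. Also $\E_k\theta_k^2\le\|w^k\|^2(\|e^k\|+\beta)^2$. With \eqref{probe}, this yields
$$\E_k|g_k|_*^2\le5\kappa^2d\,(\|e^k\|+\beta)^2\le\tau^{-1}(\|e^k\|^2+\beta^2).$$
The projection onto $Y'$ is non-expansive for $|\cdot|_\rho$, so that
\begin{align*}
\E_k|y^{k+1}-\bar y|_\rho^2&\le|y^k-\bar y|_\rho^2-2\tau\,\E_kg_k(y^k-\bar y)+\tau^2\E_k|g_k|_*^2\\
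&\le|y^k-\bar y|_\rho^2-\tau\|e^k\|^2+\tau(6\kappa^2\rho\beta+\beta^2).
\end{align*}
Summing over $k$, we obtain, conditionally on step (a),
$$\E\|\bar u-u(y^+)\|^2=\frac1J\sum_{k<J}\E\|e^k\|^2\le20\kappa^4\frac dJ\rho^2+6\kappa^2\rho\beta+\beta^2.$$

Combining the two events and using \eqref{rho1} and \eqref{rho2}, we find
$$\E\|\bar u-u(y^+)\|^2\le896\kappa^6\frac dJ(\lambda^2+\beta^2)+24\kappa^3\beta(\lambda+\beta)+65\kappa^4\beta^2.$$
Since $896\kappa^6d/J\le1/4$ and $24\kappa^3\beta\lambda\le\lambda^2/4+576\kappa^6\beta^2$, this proves \eqref{contr}.
\end{Proof}

\section{Lower bounds}

\subsection{The number of measurements}

The model $V=\R^d$, $A=I$, $f(y)=y$ shows that recovery to arbitrary accuracy requires $m\ge d$. For fixed $\kappa$, the count in Theorem \ref{main}(i) is therefore optimal. The map in Theorem \ref{main}(ii) satisfies, by \eqref{C1} and \eqref{C2}, the stability property
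\begin{equation}\label{stab}
R^{-1}\|e\|\le|\ell(e)|\le R\|e\|,\qquad e\in\cM-\cM,
\end{equation}
with $R=4\kappa$. For this property the logarithm is needed, even if $\ell$ is tailored to the model.

\begin{prop}
Let $d=2k$ and $N=k(p^2+p)$ with $k\ge1$ and $p\ge16$. There is a model \eqref{model}--\eqref{coer} on $V=\R^N$, with $\kappa=3$ and $Y=[-1,1]^d$, for which any linear $\ell$ satisfying \eqref{stab} has
$$m\ge\frac{d\,\ln(N/d)}{16\ln(1+3R^2)}.$$
\end{prop}

\begin{Proof}
Let $\Gamma$ be a diagonal matrix of size $p^2$ with distinct entries in $(0,1/2]$, and let $U(s)=(2I+s\Gamma)^{-1}{\bf 1}$. Choose distinct points $s_{ij}\in[-1,1]$, $1\le i,j\le p$. The vectors $U(s_{ij})$ form a rescaled Cauchy matrix, so they are linearly independent. Hence there are $c_0>0$ and a linear map $G$ with $\|G\|\le1/2$ such that $GU(s_{ij})=c_0(b_i-b_j)$, where $(b_i)$ is the canonical basis of $\R^p$. The system
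$$(2I+s\Gamma)U={\bf 1},\qquad2v-tGU=0,\qquad(s,t)\in[-1,1]^2,$$
satisfies \eqref{coer} with $\kappa=3$. Its solutions at $(s_{ij},1)$ and $(s_{ij},-1)$ differ by $(0,c_0(b_i-b_j))$.

Take the direct sum of $k$ copies with independent parameters. Its chords include all differences between the $p^k$ points $c_0(b_{i_1},\dots,b_{i_k})$. A maximal family of such points that pairwise differ in at least $k/2$ blocks has at least $p^k/(2^kp^{k/2})\ge p^{k/4}$ elements. Their mutual distances lie between $c_0\sqrt k$ and $c_0\sqrt{2k}$. By \eqref{stab} and a comparison of volumes in $\R^m$, we get $p^{k/4}\le(1+3R^2)^m$. Since $N/d\le p^2$, the claim follows.
\end{Proof}

\subsection{Linear and piecewise affine models}

The barrier of the Kolmogorov width is already severe for \eqref{ellip} in one space dimension.

\begin{prop}
For each $d$ there is a problem \eqref{ellip} on $\Omega=(0,1)$, with $f=1$, $\kappa=3$ and $Y=[-1,1]^d$, such that $d_n(\cM)\ge9^{-d}/11$ for all $n<2^d$.
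\end{prop}

\begin{Proof}
Let $s:\Omega\to\{\pm1\}^d$ be a step function that is symmetric about $1/2$ and uniformly distributed under the probability measure $12(x-1/2)^2dx$. Take $a(y)=2+y\cdot s/d$. By symmetry, $u(y)'=(1/2-x)/a(y)$. The map sending $F$ to the primitive of $\sqrt{12}(1/2-x)F(s(x))$ is an isometry from $L^2(\{\pm1\}^d)$ into $H^1_0(\Omega)$. It sends
$$F_y(s):=\phi(y\cdot s/d),\qquad\phi(t):=1/(2+t),$$
to $\sqrt{12}\,u(y)$.

A Walsh coefficient of order $k$ of $F_{\bf 1}$ equals $d^{-k}$ times an average of values of $\phi^{(k)}$ on $[-1,1]$. As $\phi^{(k)}$ has constant sign, its modulus is at least $k!\,d^{-k}3^{-k-1}\ge9^{-d}/3$. For $y\in\{\pm1\}^d$, the $F_y$ are the translates of $F_{\bf 1}$ on the group $\{\pm1\}^d$. By Parseval's identity, the average of $\<F_y,G\>^2$ over these $y$ is at least $(9^{-d}/3)^2$ for any unit vector $G$. Given a space of dimension $n<2^d$, we choose $G$ whose image is orthogonal to it, and conclude since $3\sqrt{12}<11$.
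\end{Proof}

For this problem, a family of $K$ affine spaces of dimension at most $m$ can approximate $\cM$ to accuracy $9^{-d}/12$ only if $K(m+1)\ge2^d$. A linear estimator with this accuracy needs $m\ge2^d$ measurements. By Theorem \ref{local}, the same accuracy is reached in mean square, for every state, with $O(d^2)$ local readings and $O(d^2)$ solves.

\end{document}
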